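\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\SF}{\mathbf{SF}}
\newcommand{\PCF}{\mathsf{PCF}}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\seq}{\mathbin{;}}
\newcommand{\es}{\langle\rangle}

\begin{document}

\title[Bounded completeness and complexity of the sequential functionals]{The sequential functionals are bounded complete, and are not Borel in Milner's model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, at every finite type, every bounded set of sequential functionals has a least upper bound. This solves a problem of Normann and Sazonov. We then prove that the sequential functionals form a complete analytic subset of Milner's fully abstract model at all types of level at least 3, and already at the type $(\iota,\iota,\iota\to\iota)\to\iota$. At these types, no Borel condition on the graph of a functional expresses that it is sequential.

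As a tool, we show that a functional is sequential if each of its finite projections is shared by a sequential functional above it.
\end{abstract}

\maketitle

\section{Introduction}

The language $\PCF$, which goes back to Scott \cite{Scott}, has two fully abstract extensional models of particular interest. One is Milner's model \cite{Milner}, obtained by closing the definable finite functionals under limits of increasing sequences. The other consists of the \emph{sequential functionals}, those that can be defined in $\PCF$ from an oracle $\alpha:\N\to\N$. These are described by the strategies of Sazonov \cite{Sa76,Sa07} and by the game semantics of Nickau \cite{Nickau}, Abramsky, Jagadeesan and Malacaria \cite{AJM}, and Hyland and Ong \cite{HO}. The second model is contained in the first, and for a long time it was not known if they differ.

Normann \cite{DN06} separated them at pure type 3. Normann and Sazonov \cite{NS} did so at the type $(\iota,\iota\to\iota)\to\iota$, and also found increasing sequences whose least sequential upper bound is not the pointwise one. Finally, Normann \cite{DN18} showed that the two models agree at the types all of whose arguments have type $\iota$ or $\iota\to\iota$, and only there. These results say where directed completeness fails. They leave two basic questions.

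The first is whether the ordering of the sequential functionals retains any general completeness property. Two \emph{finite} sequential functionals with an upper bound are known to have a least one \cite{Sa07,NS}. Whether this holds for two arbitrary sequential functionals was asked in Section 7 of \cite{NS}, and the question is repeated in \cite{DN18}. We answer it positively, at all types and for bounded sets of any size (Theorem \ref{main1}). In fact, the sequential functionals are closed under all non-empty meets in Milner's model.

The second is how the sequential functionals can be recognised among the elements of Milner's model. That model has descriptions in which no computations are mentioned, by the logical relations of Sieber \cite{Sieber} up to type level 2 and by those of O'Hearn and Riecke \cite{OR} in general. Loader \cite{Loader} proved that definability of finite functionals is undecidable. His theorem does not exclude a simple extra condition which, given the finite functionals, tells which of their limits are sequential. We prove that no Borel condition does this (Theorem \ref{main2}): to decide if a limit is sequential is as hard as to decide if a tree has an infinite branch. This happens already at level 2, where definability of finite functionals is decidable.

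The same construction shows how far Theorem \ref{main1} is from being effective. An example in \cite{DN18} gives a computable increasing sequence whose limit can only be computed with the help of the Turing jump. We find two $\PCF$-programs whose union is sequential, but which have no upper bound definable from a hyperarithmetical oracle.

The finite projections and the definable binary meets that we use are due to Milner \cite{Milner}. The idea of defeating sequentiality by forcing calls to be nested ever deeper inside their arguments comes from \cite{DN06,NS}. We use infinitely many such nestings, one inside the other, and make their lengths bound a branch of a given tree.

\section{Sequential functionals and procedures}\label{sec2}

Types are built from $\iota$ by $\to$, and each has the form $\sigma=\sigma_1,\ldots,\sigma_r\to\iota$ with $r\geq 0$. We write $\M_\sigma$ for Milner's interpretation of $\sigma$, and $\vec x$ for a full list of arguments. The notation $F(\vec x)\dn$ means that $F(\vec x)\in\N$, and the \emph{graph} of $F$ is the set of pairs $(\vec x,a)$ with $F(\vec x)=a\in\N$. We use the following standard facts, see \cite{Milner} and \cite[Section 3]{Mueller}.

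\begin{itemize}
\item[(M1)] $\M_\iota=\N_\bot$, and $\M_\sigma$ is a complete partial ordering of functions $\M_{\sigma_1}\times\cdots\times\M_{\sigma_r}\to\N_\bot$. The ordering $\sqsubseteq$ and the limits of increasing sequences are pointwise, application is continuous, and recursion in $\PCF$ is interpreted by least fixed points.
\item[(M2)] Let $\pi_k(a)=a$ for $a\leq k$ and $\pi_k(a)=\bot$ for the other $a\in\N_\bot$. At a type $\sigma\to\tau$, let $\pi_k(F)=\pi_k\circ F\circ\pi_k$. At each type, the $\pi_k$ are idempotent, have finite images, and form an increasing sequence with the identity as its limit. The elements of these images are called \emph{finite}.
\end{itemize}

For $a,b\in\N_\bot$, we let $a\sqcap b$ be $a$ if $a=b$ and $\bot$ otherwise. We let $a\seq b$ be $b$ if $a\in\N$ and $\bot$ if $a=\bot$. Both operations are $\PCF$-definable. Applied pointwise, $\sqcap$ gives the greatest lower bound of two functionals of any type.

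\begin{defi}
An element of $\M_\sigma$ is \emph{sequential} if it equals $t(\alpha)$ for some closed $\PCF$-term $t$ of type $(\iota\to\iota)\to\sigma$ and some $\alpha:\N\to\N$. We then say that it is \emph{definable from $\alpha$}. The set of sequential elements of $\M_\sigma$, with the inherited ordering, is $\SF_\sigma$.
\end{defi}

Anything $\PCF$-definable from sequential functionals is sequential. The sequential functionals are exactly the denotations of the \emph{sequential procedures}, or $\PCF$ B\"ohm trees, and a procedure for $t(\alpha)$ can be found arithmetically in $\alpha$; see \cite[Chapters 6 and 7]{LN}. Since a procedure may split into infinitely many unrelated cases, we also have:

\begin{itemize}
\item[(S)] If $G_k\in\SF_\sigma$ for each $k\in\N$, there is a $G\in\SF_{\iota\to\sigma}$ with $G(k)=G_k$ for all $k$.
\end{itemize}

We need the procedures explicitly for one type only, namely
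\[\rho=(\iota,\iota,\iota\to\iota)\to\iota.\]

\begin{defi}\label{proc}
A \emph{procedure} is a possibly infinite term $P$ that either is a constant $c\in\N_\bot$ or has the form
\[\text{case }\varphi(L,A,B)\text{ of }\{a\Rightarrow P_a\}_{a\in\N},\]
where $\varphi$ is a fixed variable and $L$, $A$, $B$ and all the $P_a$ are procedures. For a monotone $f:\N_\bot^3\to\N_\bot$ we define $P^n(f)$ by recursion on $n$:
\begin{enumerate}
\item $P^0(f)=\bot$.
\item If $P$ is the constant $c$, then $P^{n+1}(f)=c$.
\item If $P$ has the displayed form, let $a=f(L^n(f),A^n(f),B^n(f))$. Then $P^{n+1}(f)=P_a^n(f)$ if $a\in\N$, and $P^{n+1}(f)=\bot$ if $a=\bot$.
\end{enumerate}
The value $P^n(f)$ is monotone in $n$ and in $f$, and we let $P(f)=\bigsqcup_nP^n(f)$. If $P(f)\dn$, then $|P|_f$ is the least $n$ such that $P^n(f)\dn$.
\end{defi}

By (M1) and (M2), the map $F\mapsto(\pi_k(F))_{k\in\N}$ identifies $\M_\sigma$ with an inverse limit of finite sets. This makes $\M_\sigma$ a compact metrisable space. Its Borel sets are generated by the sets
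\[\{F\mid F(\vec x)=a\}\qquad(\vec x\text{ finite},\ a\in\N).\]
Every element $E$ of $\M_{\sigma\to\tau}$ is a Borel map from $\M_\sigma$ to $\M_\tau$, because $E(F)(\vec x)=a$ holds exactly when $E(\pi_k(F))(\vec x)=a$ for some $k$.

A \emph{tree} is a non-empty set of finite sequences of natural numbers that is closed under initial segments. We write $\es$ for the empty sequence, $|u|$ for the length of $u$, and $u*n$ for $u$ extended by $n$. A set is \emph{complete analytic} if it is analytic and every analytic subset of a Polish space is its preimage under some Borel map. Such a set is not Borel. The set of trees with an infinite branch is complete analytic \cite[Section 27]{Kechris}.

\section{The first main theorem}\label{sec3}

\subsection{Theorem and Key Lemma}

\begin{thm}\label{main1}
Let $\sigma$ be any type.
\begin{itemize}
\item[a)] Every non-empty subset of $\SF_\sigma$ has a greatest lower bound in $\M_\sigma$, and this lower bound is sequential.
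\item[b)] Every subset of $\SF_\sigma$ with an upper bound in $\SF_\sigma$ has a least upper bound in $\SF_\sigma$.
\end{itemize}
\end{thm}

The meet of two functionals is computed by running both and comparing the results. For infinitely many functionals this is of no use, and the meet need not even be pointwise.

\begin{exa}
At the type $(\iota\to\iota)\to\iota$, let $G_k(f)=0$ if $f(0)=\cdots=f(k)=0$, and let $G_k(f)=\bot$ otherwise. All the $G_k$ are defined at the strict function that is $0$ on $\N$. By continuity, no lower bound is defined there. The greatest lower bound is the functional that returns $0$ when $f(\bot)=0$ and is undefined otherwise. It asks a question that none of the given programs asks.
\end{exa}

The theorem will follow from a criterion for sequentiality.

\begin{lem}[Key Lemma]\label{key}
A functional $F\in\M_\sigma$ is sequential if and only if for each $k\in\N$ there is a sequential $G_k$ such that
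\[\pi_k(G_k)\sqsubseteq F\sqsubseteq G_k.\]
\end{lem}

No relation between the programs for the different $G_k$ is assumed. The idea is to run $G_0$ and to interrupt it whenever a number larger than $0$ is about to be passed. During the interruption we run $G_1$ on the original input, and we resume only if that computation terminates. It is in turn interrupted at numbers larger than $1$, and so on.

\subsection{Guarded projections}

\begin{defi}
Let $k\in\N$ and $z\in\N_\bot$. At type $\iota$, let $\pi_{k,z}(\bot)=\bot$ and
\[\pi_{k,z}(a)=\begin{cases}a&\text{if }a\leq k,\\ z\seq a&\text{if }a>k.\end{cases}\]
At a type $\sigma\to\tau$, let $\pi_{k,z}(F)=\pi_{k,z}\circ F\circ\pi_{k,z}$.
\end{defi}

\begin{lem}\label{guard}
At each type, $\pi_{k,z}(F)$ is a $\PCF$-definable function of $k$, $z$ and $F$. Moreover $\pi_{k,\bot}=\pi_k$, and $\pi_{k,z}$ is the identity when $z\in\N$.
\end{lem}

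\begin{proof}
The three statements hold at $\iota$, and each of them passes from $\sigma$ and $\tau$ to $\sigma\to\tau$.
\end{proof}

\subsection{Proof of the Key Lemma}

If $F$ is sequential, we take $G_k=F$. For the converse, use (S) to find a sequential $G$ with $G(k)=G_k$. Let $R$, of type $\iota\to\sigma$, be the least solution of
\[R(k)(\vec x)=\pi_{k,z}(G(k))(\vec x),\qquad\text{where }z=R(k+1)(\vec x).\]
By Lemma \ref{guard}, $R$ is $\PCF$-definable from $G$, and hence sequential. By the same lemma, for $k\in\N$ the equation reads
\begin{equation}\label{eqR}
R(k)(\vec x)=\begin{cases}G_k(\vec x)&\text{if }R(k+1)(\vec x)\dn,\\ \pi_k(G_k)(\vec x)&\text{otherwise.}\end{cases}
\end{equation}
We show that $R(0)=F$.

Let $R^0=\bot,R^1,\ldots$ be the iterates converging to $R$. We prove by induction on $n$ that $R^n(k)\sqsubseteq F$ for all $k\in\N$. If $R^n(k+1)(\vec x)\dn$, then $F(\vec x)\dn$ by the induction hypothesis. Since $F\sqsubseteq G_k$, we then have $R^{n+1}(k)(\vec x)=G_k(\vec x)=F(\vec x)$. Otherwise $R^{n+1}(k)(\vec x)=\pi_k(G_k)(\vec x)\sqsubseteq F(\vec x)$. Thus $R(0)\sqsubseteq F$.

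Now let $F(\vec x)=a\in\N$. By (M2) there is an $m$ with $\pi_m(F)(\vec x)=a$. Since $F\sqsubseteq G_m$, both $\pi_m(G_m)(\vec x)$ and $G_m(\vec x)$ equal $a$. So $R(m)(\vec x)=a$, whichever case of \eqref{eqR} applies. For $k=m-1,\ldots,0$ in turn, the first case of \eqref{eqR} gives $R(k)(\vec x)=G_k(\vec x)=a$. Thus $F\sqsubseteq R(0)$. \qed

\subsection{Proof of Theorem \ref{main1}}

a) Let $\mathcal G\subseteq\SF_\sigma$ be non-empty. Closing $\mathcal G$ under $\sqcap$ keeps it within $\SF_\sigma$ and does not change its lower bounds, so we assume that it is closed. Then $\{\pi_k(G)\mid G\in\mathcal G\}$ is finite and downward directed. Choose $G_k\in\mathcal G$ such that $\pi_k(G_k)$ is its least element. We have
\[\pi_k(G_k)\sqsubseteq\pi_k(G_{k+1})\sqsubseteq\pi_{k+1}(G_{k+1}),\]
so $F=\bigsqcup_k\pi_k(G_k)$ exists in $\M_\sigma$.

For $G\in\mathcal G$ we have $\pi_k(G_k)\sqsubseteq\pi_k(G)\sqsubseteq G$ for all $k$, so $F$ is a lower bound of $\mathcal G$. If $H\in\M_\sigma$ is any lower bound, then $\pi_k(H)\sqsubseteq\pi_k(G_k)\sqsubseteq F$ for all $k$, so $H\sqsubseteq F$. Thus $F$ is the greatest lower bound. Since $\pi_k(G_k)\sqsubseteq F\sqsubseteq G_k$, the Key Lemma shows that $F$ is sequential.

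b) Apply a) to the set of sequential upper bounds of the given set. Each member of the given set is a lower bound of it, so its greatest lower bound is itself a sequential upper bound, and the least one. \qed

\section{The second main theorem}\label{sec4}

\subsection{Theorem and main proposition}

We call a type \emph{wide} if it takes at least three arguments, or takes an argument that is not of type $\iota$.

\begin{thm}\label{main2}
If one of the argument types of $\sigma$ is wide, then $\SF_\sigma$ is a complete analytic subset of $\M_\sigma$. This applies to $\rho$ and to all types of level at least~3.
\end{thm}

The work lies in the following proposition, in which all functionals have type $\rho$.

\begin{prop}\label{mainprop}
There are a $\PCF$-definable functional $W$, and functionals $V_T$ defined by one fixed $\PCF$-term from the characteristic function of a tree $T$, such that the following hold for every $T$.
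\begin{itemize}
\item[a)] The union of the graphs of $V_T$ and $W$ is the graph of some $F_T\in\M_\rho$, and $F_T(\bot)=\bot$.
\item[b)] If $y$ is an infinite branch of $T$, then $F_T$ is definable from $T$ and $y$.
\item[c)] Let $G$ be definable from $\alpha$. Assume that $G(\bot)=\bot$ and that $G(f)\dn$ whenever $F_T(f)\dn$. Then $T$ has an infinite branch that is arithmetical in $T$ and $\alpha$.
\end{itemize}
In particular, $F_T$ is sequential if and only if $T$ has an infinite branch.
\end{prop}

We prove a) and b) in Section \ref{constr}, and c) in Sections \ref{tests} and \ref{branch}.

\subsection{The construction}\label{constr}

We describe the functionals by their values at an arbitrary monotone $f:\N_\bot^3\to\N_\bot$, and we often suppress $f$. For $i\in\N$ and $b,c\in\N_\bot$, let
\[p_i(b,c)=f\bigl(2i,\ b\sqcap f(2i,b,c),\ c\bigr),\qquad q_i(b)=f(2i+1,b,\bot).\]
These are monotone. We call $c$ the \emph{label} of $p_i(b,c)$. The inner call of $f$ serves only to ensure that
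\begin{equation}\label{idem}
p_i(p_i(b,c),c)=p_i(b,c).
\end{equation}
Indeed, if $f(2i,\bot,c)\dn$, then $p_i(\cdot,c)$ is constant. If not, then $p_i(b,c)=b$ when $f(2i,b,c)=b\in\N$, and $p_i(b,c)=\bot$ otherwise. In both cases \eqref{idem} holds.

\begin{defi}\leavevmode
\begin{itemize}
\item[a)] Let $W(f)=W_0$, where $(W_i)_{i\in\N}$ is the least solution of
\[W_i=p_i(q_i(W_{i+1}),\bot).\]
\item[b)] For a tree $T$, let $V_T(f)=V(\es,0)$, where $V$ is the least solution of
\[V(u,n)=\begin{cases}p_{|u|}\bigl(V(u,n+1)\sqcap q_{|u|}(V(u*n,0)),\ n\bigr)&\text{if }u*n\in T,\\ p_{|u|}\bigl(V(u,n+1),\ n\bigr)&\text{otherwise.}\end{cases}\]
Let $V^0=\bot,V^1,\ldots$ be the iterates converging to $V$, and let $V^k_T(f)=V^k(\es,0)$.
\item[c)] For $y\in\N^\N$ and $z\in\N_\bot$, let $K_y(f,z)=X(0,0)$, where $X$ is the least solution of
\[X(i,n)=\begin{cases}p_i\bigl(X(i,n+1),\ z\seq n\bigr)&\text{if }n<y_i,\\ p_i\bigl(q_i(X(i+1,0)),\ z\seq n\bigr)&\text{if }n\geq y_i.\end{cases}\]
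\end{itemize}
\end{defi}

These are definitions in $\PCF$, relative to $T$ in b) and to $y$ in c). One may picture $K_y(f,0)$ as an infinite nest of blocks. Block $i$ consists of calls of $p_i$ with the labels $0,\ldots,y_i$, each inside the previous one. Inside the last of them is a call of $q_i$, whose argument is block $i+1$. The functional $V_T$ tries all the block lengths allowed by $T$ at once.

\begin{lem}\label{compare}
For all $f$ and $y$ we have:
\begin{itemize}
\item[a)] $K_y(f,\bot)=W(f)$.
\item[b)] If $y$ is a branch of $T$, then $V_T(f)\sqsubseteq K_y(f,0)$.
\item[c)] If $k\leq y_0$, then $V^k_T(f)\sqsubseteq K_y(f,0)$.
\end{itemize}
\end{lem}

\begin{proof}
a) Let $z=\bot$. By \eqref{idem} we have $X(i,0)=p_i(q_i(X(i+1,0)),\bot)$, so $W_i\sqsubseteq X(i,0)$ for all $i$. Again by \eqref{idem}, the assignment $(i,n)\mapsto W_i$ solves the equation for $X$, so $X(i,0)\sqsubseteq W_i$.

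b) Let $z=0$, and let $u^i=(y_0,\ldots,y_{i-1})$. We prove by induction on $k$ that $V^k(u^i,n)\sqsubseteq X(i,n)$ for all $i$ and all $n\leq y_i$. If $n<y_i$, then
\[V^{k+1}(u^i,n)\sqsubseteq p_i(V^k(u^i,n+1),n)\sqsubseteq p_i(X(i,n+1),n)=X(i,n).\]
If $n=y_i$, then $u^i*n=u^{i+1}\in T$, and
\[V^{k+1}(u^i,n)\sqsubseteq p_i(q_i(V^k(u^{i+1},0)),n)\sqsubseteq p_i(q_i(X(i+1,0)),n)=X(i,n).\]

c) We have $V^l(\es,k-l)\sqsubseteq X(0,k-l)$ for $l=0,\ldots,k$. This is trivial for $l=0$. The induction step is the first calculation in b) with $i=0$, which does not use that $y$ is a branch.
\end{proof}

\begin{lem}\label{glue}
Let $G\in\M_\rho$ satisfy $G(f)\sqsubseteq K_y(f,0)$ for all $f$. Then the graph of $\lambda f.K_y(f,G(f))$ is the union of the graphs of $G$ and $W$.
\end{lem}

\begin{proof}
If $G(f)=\bot$, then $K_y(f,G(f))=W(f)$ by Lemma \ref{compare}a). If $G(f)\dn$, then $K_y(f,G(f))=K_y(f,0)=G(f)$, and $W(f)=K_y(f,\bot)\sqsubseteq G(f)$.
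\end{proof}

\begin{proof}[Proof of Proposition \ref{mainprop}, a) and b)]
Fix $k$, and let $y$ be constantly $k$. By Lemmas \ref{compare}c) and \ref{glue}, the union of the graphs of $V^k_T$ and $W$ is the graph of a sequential functional. These functionals increase with $k$, and their limit in $\M_\rho$ is the required $F_T$. For $f=\bot$, every $p_i$ is everywhere undefined, so $F_T(\bot)=\bot$.

If $y$ is a branch of $T$, then $F_T=\lambda f.K_y(f,V_T(f))$ by Lemmas \ref{compare}b) and \ref{glue}.
\end{proof}

\subsection{Test functions}\label{tests}

We use two families of inputs. The first never reads a label, and will force every procedure to contain an infinite nest of finite blocks. The second reads the labels, and will force the blocks to be long.

\begin{defi}\label{testdef}
In the following, $i\in\N$, and all values not listed are $\bot$.
\begin{itemize}
\item[a)] For $j\in\N$, let
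\[w_j(2i,b,c)=\begin{cases}1&\text{if }i<j,\ b=1,\\ 0&\text{if }i=j,\ b=0,\end{cases}\qquad
w_j(2i+1,b,c)=\begin{cases}1&\text{if }i<j-1,\ b=1,\\ 1&\text{if }i=j-1,\ b=0,\\ 0&\text{if }i=j.\end{cases}\]
\item[b)] For a sequence $s=(s_0,\ldots,s_{d-1})$ with $d\geq1$, let
\begin{align*}
g_s(2i,b,c)&=1&&\text{if }i<d,\ c\in\N,\text{ and }c=s_i\text{ or }(c<s_i\text{ and }b=1),\\
g_s(2i+1,b,c)&=1&&\text{if }i<d-1\text{ and }b=1.
\end{align*}
\item[c)] We say that $s$ \emph{avoids} $T$ if there is no $u\in T$ with $|u|=|s|$ and $u_i<s_i$ for all $i<|s|$.
\end{itemize}
\end{defi}

All these functions are $\PCF$-definable. They read the first argument first, and when it is even, $g_s$ reads $c$ before it decides whether to read $b$.

\begin{lem}\label{values}
We have $W(w_0)=0$, and $W(w_j)=1$ for $j>0$. If $s$ avoids $T$, then $V_T(g_s)=1$.
\end{lem}

\begin{proof}
Let $f=w_j$. Then $q_j$ is constantly $0$ and $p_j(0,\bot)=0$, so $W_j=0$. We also have $q_{j-1}(0)=1$ if $j>0$, $q_i(1)=1$ for $i<j-1$, and $p_i(1,\bot)=1$ for $i<j$. Hence $W_i=1$ for all $i<j$.

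Let $f=g_s$ and $d=|s|$. For $i<d$ we have $p_i(b,s_i)=1$ for all $b\in\N_\bot$, and $p_i(1,n)=1$ for $n<s_i$. For $i<d-1$ we have $q_i(1)=1$. We claim that $V(u,n)=1$ whenever $i=|u|<d$, $n\leq s_i$, and $u_l<s_l$ for all $l<i$. We use downward induction on $i$, and for fixed $i$ downward induction on $n$.

The case $n=s_i$ is immediate. If $n<s_i$, then $V(u,n+1)=1$, and we are done unless $u*n\in T$. In that case $i+1<d$, because $s$ avoids $T$. Hence $q_i(V(u*n,0))=q_i(1)=1$, and again $V(u,n)=p_i(1,n)=1$. The claim for $u=\es$ and $n=0$ says that $V_T(g_s)=1$.
\end{proof}

\subsection{From a procedure to a branch}\label{branch}

An arbitrary procedure may make many calls that tell it nothing about a test function. We first locate a call that matters.

\begin{defi}
Let $m\in\N$. A monotone $f:\N_\bot^3\to\N_\bot$ is \emph{$m$-plain} if, for all $b$ and $c$, we have $f(\bot,b,c)=\bot$ and $f(a,b,c)\in\{\bot,1\}$ for $a<m$. We let $e_m(a,b,c)$ be $1$ if $a\in\N$ and $a<m$, and $\bot$ otherwise.
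\end{defi}

The function $w_k$ is $m$-plain for $m\leq2k$, and $g_s$ is $m$-plain for all $m$. An $m$-plain $f$ and $e_m$ have a monotone upper bound, which is $1$ for $a<m$ and agrees with $f$ elsewhere. Hence, for every procedure $P$:
\begin{equation}\label{cons}
\text{if $f$ is $m$-plain, $P(f)\dn$ and $P(e_m)\dn$, then $P(f)=P(e_m)$.}
\end{equation}

\begin{lem}\label{first}
Let $P(e_m)=\bot$, and assume that $P(f_0)\dn$ for some $m$-plain $f_0$. Then there are a number $a\geq m$ and subprocedures $A$, $B$ of $P$ such that for all $m$-plain $f$ and all $n$,
\[P^{n+1}(f)\dn\quad\text{implies}\quad f(a,A^n(f),B^n(f))\dn.\]
\end{lem}

\begin{proof}
We use induction on $|P|_{f_0}$. The assumptions exclude that $P$ is a constant, so let $P=\text{case }\varphi(L,A,B)\text{ of }\{v\Rightarrow P_v\}$. If $f$ is $m$-plain and $P^{n+1}(f)\dn$, then $f(L^n(f),A^n(f),B^n(f))\dn$, and therefore $L^n(f)\dn$. There are three cases.

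\emph{Case 1: $L(e_m)=\bot$.} We have $|L|_{f_0}<|P|_{f_0}$, so the induction hypothesis applies to $L$. Its conclusion serves for $P$ as well, since $P^{n+1}(f)\dn$ implies $L^{n+1}(f)\dn$.

\emph{Case 2: $L(e_m)=a\geq m$.} By \eqref{cons}, $L^n(f)=a$ for all $f$ and $n$ as above. So $a$, $A$ and $B$ are as required.

\emph{Case 3: $L(e_m)=a<m$.} Again $L^n(f)=a$ for all $f$ and $n$ as above. Since $f$ is $m$-plain, the call returns $1$, and $P^{n+1}(f)=P_1^n(f)$. The call also returns $1$ on $e_m$, so $P_1(e_m)=P(e_m)=\bot$. Thus the induction hypothesis applies to $P_1$, and its conclusion serves for $P$.
\end{proof}

We say that a procedure $P$ is \emph{$j$-active} if $P(e_{2j})=\bot$ and $P(w_k)\dn$ for all $k\geq j$.

\begin{lem}\label{step}
Let $P$ be $j$-active. Then there are subprocedures $A$, $B$ of $P$ such that one of the following holds.
\begin{itemize}
\item[(i)] $A$ is $j$-active and $|A|_{w_j}<|P|_{w_j}$. Whenever $P(g_s)\dn$, we have that $j<|s|$, that $B(g_s)$ is a number $\leq s_j$, and that $A(g_s)\dn$ if $B(g_s)<s_j$.
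\item[(ii)] $A$ is $(j+1)$-active. Whenever $P(g_s)\dn$, we have $j+1<|s|$ and $A(g_s)\dn$.
\end{itemize}
\end{lem}

\begin{proof}
Let $a$, $A$ and $B$ be given by Lemma \ref{first} for $m=2j$ and $f_0=w_j$. Then $f(a,A(f),B(f))\dn$ when $f=w_k$ with $k\geq j$, and when $f=g_s$ with $P(g_s)\dn$. Since $w_j$ is undefined for first arguments above $2j+1$, the number $a$ is $2j$ or $2j+1$.

Let $a=2j$. Definition \ref{testdef} shows that $A(w_j)=0$, and that $A(w_k)=1$ for $k>j$. Both $w_j$ and $w_{j+1}$ are $2j$-plain, so $A(e_{2j})=\bot$ by \eqref{cons}. Thus $A$ is $j$-active. If $|P|_{w_j}=n+1$, then $w_j(2j,A^n(w_j),B^n(w_j))\dn$, so $|A|_{w_j}\leq n$. The rest of (i) follows from $g_s(2j,A(g_s),B(g_s))\dn$.

Let $a=2j+1$. Now $A(w_{j+1})=0$, and $A(w_k)=1$ for $k>j+1$. Both $w_{j+1}$ and $w_{j+2}$ are $(2j+2)$-plain, so $A(e_{2j+2})=\bot$ by \eqref{cons}. Thus $A$ is $(j+1)$-active. The rest of (ii) follows from $g_s(2j+1,A(g_s),B(g_s))\dn$.
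\end{proof}

\begin{proof}[Proof of Proposition \ref{mainprop}, c)]
Let $P$ be a procedure for $G$ that is arithmetical in $\alpha$. Since $e_0=\bot$, Lemma \ref{values} shows that $P$ is $0$-active, and that $P(g_s)\dn$ whenever $s$ avoids $T$.

Starting from $P$, apply Lemma \ref{step} repeatedly, each time passing to $A$. For a fixed $j$, alternative (i) can occur only finitely often, since it lowers $|\cdot|_{w_j}$. Let $h_j$ be the number of times it occurs. We obtain $j$-active procedures
\[P_{j,0},\ldots,P_{j,h_j}\qquad(j\in\N),\]
with $P_{0,0}=P$. For $m<h_j$, alternative (i) leads from $P_{j,m}$ to $P_{j,m+1}$, and we write $B_{j,m}$ for the corresponding $B$. Alternative (ii) leads from $P_{j,h_j}$ to $P_{j+1,0}$.

\smallskip
\noindent\textbf{Claim.} \emph{For every $d\geq1$ there is a $u\in T$ of length $d$ with $u_i<h_i$ for all $i<d$.}
\smallskip

Assume that this fails for $d$. For $j<d$ and $m\leq h_j$, let $\Gamma_{j,m}$ be the set of $s\in\N^d$ such that
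\[s_i=h_i\ \text{ for }i<j,\qquad m\leq s_j\leq h_j,\qquad s_i\leq h_i\ \text{ for }j<i<d.\]
We prove, by induction along the sequence of procedures, that $P_{j,m}(g_s)\dn$ for all $s\in\Gamma_{j,m}$. This holds for $j=m=0$, because by our assumption every $s\in\Gamma_{0,0}$ avoids $T$.

Let it hold for $(j,m)$, where $m<h_j$. By (i), $B_{j,m}(g_s)\dn$ for all $s\in\Gamma_{j,m}$. Every $g_s$ lies below the constant function $1$, so all these values are one and the same number $n$. Some $s\in\Gamma_{j,m}$ has $s_j=m$, so $n\leq m$ by (i). Hence $n<s_j$ for every $s\in\Gamma_{j,m+1}$, and (i) gives $P_{j,m+1}(g_s)\dn$ for these $s$.

Let it hold for $(j,h_j)$. The set $\Gamma_{j,h_j}$ is non-empty, so (ii) shows that $j+1<d$. It also shows that $P_{j+1,0}(g_s)\dn$ for all $s$ in $\Gamma_{j,h_j}=\Gamma_{j+1,0}$.

Thus the induction reaches $j=d-1$, where the conclusion $j+1<d$ is absurd. This proves the claim.

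\smallskip
By the claim, the finitely branching tree $\{u\in T\mid u_i<h_i\text{ for all }i<|u|\}$ is infinite. By K\"onig's lemma it has an infinite branch, and its leftmost one is arithmetical in $T$ and $h$. The only tests made in the construction of $h$ are those in the proof of Lemma \ref{first}, which ask for the value of a subprocedure of $P$ at some $e_m$. Hence $h$ is arithmetical in $P$, and so in $\alpha$.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}

For each closed term $t$, the set of $\alpha$ with $t(\alpha)(\vec x)=a$ is open in $\N^\N$, by continuity. So $\alpha\mapsto t(\alpha)$ is a Borel map. The set $\SF_\sigma$ is the union of the ranges of countably many such maps, and is therefore analytic.

We have $F_T(f)=a$ if and only if $W(f)=a$ or $V^k_T(f)=a$ for some $k$. Each $V^k_T(f)$ depends on only finitely many questions of membership in $T$. So $T\mapsto F_T$ is a Borel map, and by Proposition \ref{mainprop} it reduces the set of trees with an infinite branch to $\SF_\rho$. This proves the theorem for $\rho$.

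Now let the argument type $\sigma_l=\tau_1,\ldots,\tau_m\to\iota$ of $\sigma$ be wide. We give $\PCF$-definable maps $\mu$ from $\iota,\iota,\iota\to\iota$ to $\sigma_l$, and $\nu$ in the other direction, with $\nu(\mu(f))=f$. Write $\hat b$ for the constant functional with value $b\in\N_\bot$, at any type, and $x^\circ$ for $x(\bot,\ldots,\bot)$. If $m\geq3$, let
\[\mu(f)(\vec x)=f(x_1^\circ,x_2^\circ,x_3^\circ),\qquad\nu(g)(a,b,c)=g(\hat a,\hat b,\hat c,\bot,\ldots,\bot).\]
Otherwise some $\tau_n$ is a function type, and to simplify the notation we take $n=1$. Let
\begin{align*}
\mu(f)(\vec x)&=f\bigl(x_1(\hat0,\bot,\ldots,\bot),\ x_1(\hat1,\bot,\ldots,\bot),\ x_1(\hat2,\bot,\ldots,\bot)\bigr),\\
\nu(g)(a,b,c)&=g\bigl(\lambda\vec z.\,\text{case }z_1^\circ\text{ of }\{0\Rightarrow a,\,1\Rightarrow b,\,2\Rightarrow c\},\ \bot,\ldots,\bot\bigr).
\end{align*}
In both cases $\nu(\mu(f))=f$.

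For $F\in\M_\rho$, define $E(F)\in\M_\sigma$ by $E(F)(\vec x)=F(\nu(x_l))$. Then $F(f)=E(F)(\bot,\ldots,\mu(f),\ldots,\bot)$, with $\mu(f)$ in place $l$. So $F$ is sequential if and only if $E(F)$ is. Since $E$ is a Borel map, $\SF_\sigma$ is complete analytic. \qed

\subsection{Consequences for upper bounds}

By Lemma \ref{values}, an upper bound $G$ of $V_T$ and $W$ satisfies $G(w_0)=0$ and $G(w_1)=1$. Hence $G(\bot)=\bot$, and Proposition \ref{mainprop}c) applies to every sequential upper bound.

\begin{rem}
Let $T$ have no infinite branch. Then $V_T$ and $W$ are bounded in $\M_\rho$ but not in $\SF_\rho$, so the upper bound in Theorem \ref{main1}b) must be assumed to be sequential. If we replace all values of $V_T$ and $W$ by $0$, the least upper bound in $\SF_\rho$ is the constant $0$, by Proposition \ref{mainprop}c). The one in $\M_\rho$ is undefined at $\bot$. So, unlike meets, the joins in $\SF_\rho$ need not agree with those in $\M_\rho$.
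\end{rem}

\begin{cor}
There are two $\PCF$-definable functionals of type $\rho$ such that the union of their graphs is the graph of a sequential functional, while none of their upper bounds is definable from a hyperarithmetical function.
\end{cor}

\begin{proof}
By a theorem of Kleene \cite{Kleene}, there is a computable tree $T$ that has an infinite branch but no hyperarithmetical one. Take $V_T$ and $W$, and use b) and c) of Proposition \ref{mainprop}.
\end{proof}

Finally, Theorem \ref{main1} fails when oracles are not allowed.

\begin{cor}
There are two $\PCF$-definable functionals of type $\iota\to\rho$ that have a $\PCF$-definable upper bound, but no least one.
\end{cor}

\begin{proof}
Let $T_n$ consist of $\es$ and the non-empty $u$ such that Turing machine number $n$ halts within $u_0$ steps. Consider the two functionals, strict in $n$, that send $(n,f)$ to $V_{T_n}(f)\seq0$ and to $W(f)\seq0$. They are $\PCF$-definable and bounded by the constant $0$. Assume that $H$ is least among their $\PCF$-definable upper bounds.

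If machine $n$ does not halt, then $T_n$ has no infinite branch, and $H(n,\bot)\dn$ by Proposition \ref{mainprop}c). If it halts, then $T_n$ has a constant branch, so $F_{T_n}$ is $\PCF$-definable. The functional that sends $(n,f)$ to $F_{T_n}(f)\seq0$, and $(m,f)$ to $0$ for all other $m\in\N$, is then a $\PCF$-definable upper bound. It is undefined at $(n,\bot)$, so $H(n,\bot)=\bot$. Thus the complement of the halting problem is computably enumerable, a contradiction.
\end{proof}

\section{Conclusions and discussion}

By Theorem \ref{main1}, the sequential functionals of any type become a complete lattice when a top element is added. In particular, an increasing sequence can lack a least sequential upper bound only by lacking sequential upper bounds altogether. By Proposition \ref{mainprop}, the existence of such a bound is a complete analytic problem even for two functionals. Any exact criterion for sequentiality at the types of Theorem \ref{main2} must therefore go beyond countable Boolean combinations of statements $F(\vec x)=a$. The Key Lemma does so by quantifying over the functionals $G_k$.

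We never used that the finite elements of Milner's model are definable, and the arguments in Section \ref{sec4} apply to all monotone $f$. Both theorems therefore hold, with the same proofs, for the elements of Scott's model that are definable from oracles.

Some questions remain. Together with \cite{DN18}, Theorem \ref{main2} determines the complexity of $\SF_\sigma$ in $\M_\sigma$ except when all arguments of $\sigma$ have type $\iota$, $\iota\to\iota$ or $\iota,\iota\to\iota$, and the last of these occurs. At those types $\SF_\sigma\neq\M_\sigma$ by \cite{NS}, but we do not know if $\SF_\sigma$ is Borel. Our construction needs one argument of $f$ for the number of the block, one for the nesting and one for the label. We have also not settled the other problem from \cite{NS} that is recalled in \cite{DN18}: to determine, at all types, which finite functionals are least upper bounds of non-trivial increasing sequences.

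\begin{thebibliography}{99}

\bibitem{AJM} S. Abramsky, R. Jagadeesan and P. Malacaria, \emph{Full abstraction for PCF}, Information and Computation 163 (2000), 409--470.

\bibitem{HO} J. M. E. Hyland and C.-H. L. Ong, \emph{On full abstraction for PCF: I, II, and III}, Information and Computation 163 (2000), 285--408.

\bibitem{Kechris} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{Kleene} S. C. Kleene, \emph{Hierarchies of number-theoretic predicates}, Bulletin of the American Mathematical Society 61 (1955), 193--213.

\bibitem{Loader} R. Loader, \emph{Finitary PCF is not decidable}, Theoretical Computer Science 266 (2001), 341--364.

\bibitem{LN} J. Longley and D. Normann, \emph{Higher-Order Computability}, Springer, 2015.

\bibitem{Milner} R. Milner, \emph{Fully abstract models of typed $\lambda$-calculi}, Theoretical Computer Science 4 (1977), 1--22.

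\bibitem{Mueller} F. M\"uller, \emph{On Berry's conjectures about the stable order in PCF}, Logical Methods in Computer Science 8(4:7) (2012), 1--39.

\bibitem{Nickau} H. Nickau, \emph{Hereditarily sequential functionals}, in: Logical Foundations of Computer Science, Lecture Notes in Computer Science 813, Springer, 1994, 253--264.

\bibitem{DN06} D. Normann, \emph{On sequential functionals of type 3}, Mathematical Structures in Computer Science 16 (2006), 279--289.

\bibitem{DN18} D. Normann, \emph{The sequential functionals of type $(\iota\to\iota)^n\to\iota$ form a dcpo for all $n\in\N$}, Logical Methods in Computer Science 14(1:23) (2018), 1--11.

\bibitem{NS} D. Normann and V. Yu. Sazonov, \emph{The extensional ordering of the sequential functionals}, Annals of Pure and Applied Logic 163 (2012), 575--603.

\bibitem{OR} P. W. O'Hearn and J. G. Riecke, \emph{Kripke logical relations and PCF}, Information and Computation 120 (1995), 107--116.

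\bibitem{Sa76} V. Yu. Sazonov, \emph{Expressibility of functionals in D. Scott's LCF language}, Algebra and Logic 15 (1976), 192--206.

\bibitem{Sa07} V. Yu. Sazonov, \emph{Inductive definition and domain theoretic properties of fully abstract models for PCF and PCF$^+$}, Logical Methods in Computer Science 3(3:7) (2007), 1--50.

\bibitem{Scott} D. S. Scott, \emph{A type-theoretical alternative to ISWIM, CUCH, OWHY}, Theoretical Computer Science 121 (1993), 411--440.

\bibitem{Sieber} K. Sieber, \emph{Reasoning about sequential functions via logical relations}, in: Applications of Categories in Computer Science, Cambridge University Press, 1992, 258--269.

\end{thebibliography}

\end{document}
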